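\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{xpl}{Example}
\newtheorem*{rmk}{Remark}

\def\RR{{\mathbb R}}
\def\CP{{\mathbb C\mathbb P}}
\def\OO{{\mathcal O}}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}

\begin{document}

\title{Edges, Smoothings, and Seiberg-Witten Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of LeBrun's obstruction to Einstein metrics with cone angle $2\pi/p$ along a surface in a $4$-manifold. Orbifolds are not used: we round off the edge, and offset the resulting curvature by perturbing the ordinary Seiberg-Witten equations. The same proof covers every cone angle in $(0,2\pi]$.
\end{abstract}

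In \cite{edges}, LeBrun showed that many pairs consisting of a $4$-manifold and an embedded surface carry no Einstein metric of cone angle $2\pi/p$ along the surface, where $p\geq 2$ is an integer, and he conjectured that similar results hold for other angles. This article gives a simpler proof of his theorem, in which the integrality of $p$ plays no part.

We first fix the terminology, following \cite{atleb,edges}. Let $M$ be a smooth closed connected oriented $4$-manifold, and let $\Sigma\subset M$ be a closed oriented embedded surface, possibly disconnected. A smooth metric $g$ on $M-\Sigma$ is an {\em edge-cone metric} of cone angle $2\pi\beta$ if each point of $\Sigma$ lies in a smooth chart $(x^1,x^2,\rho\cos\theta,\rho\sin\theta)$, with $\Sigma=\{\rho=0\}$, in which
\begin{equation}\label{edge}
g=d\rho^2+\beta^2\rho^2(d\theta+\alpha)^2+g_\Sigma+\rho^{1+\varepsilon}h .
\end{equation}
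Here $\varepsilon>0$, and $\alpha$ and $g_\Sigma$ are a smooth $1$-form and a smooth metric in the variables $x^j$. The Cartesian components of $h$, and all their iterated derivatives by $\rho\,\partial_\rho$, $\partial_\theta$ and $\partial_{x^j}$, are continuous up to $\rho=0$. By compactness we may use a single $\varepsilon\leq 1$. Such a metric is {\em Einstein} if its Ricci tensor on $M-\Sigma$ is a constant multiple of $g$.

Atiyah and LeBrun \cite{atleb} extended the Gauss-Bonnet and signature formulas, and hence the Hitchin-Thorpe inequality, to these metrics. For smooth metrics, Seiberg-Witten theory gives stronger obstructions \cite{lno,lric}. The following is an edge-cone version of the latter; its case $\beta=1/p$ is the main theorem of \cite{edges}.

\begin{main}\label{non}
Let $(X,\omega_0)$ be a closed connected symplectic $4$-manifold, and let $\Sigma\subset X$ be a closed embedded symplectic surface, both oriented by $\omega_0$. Let $\beta\in(0,1]$, and assume that the class $\ba=c_1(X)+(\beta-1)[\Sigma]\in H^2(X,\RR)$ satisfies
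\begin{equation}\label{common}
\ba\cdot[\omega_0]<0 .
\end{equation}
Let $M\approx X\#\ell\,\overline{\CP}_2$ be the blow-up of $X$ at $\ell\geq0$ points of $X-\Sigma$. If
$$\ell\geq\tfrac13\,\ba^2 ,$$
then there is no Einstein edge-cone metric of cone angle $2\pi\beta$ on $(M,\Sigma)$.
\end{main}

As in \cite{edges}, this follows from a curvature estimate for metrics that need not be Einstein. Let $s$ be the scalar curvature, let $w$ be the lowest eigenvalue of the self-dual Weyl curvature $W_+:\Lambda^+\to\Lambda^+$, and write $t_-=\max(-t,0)$.

\begin{main}\label{oui}
Let $X$, $\Sigma$, $\beta$ and $M$ be as above, with \eqref{common} in force but with $\ell\geq0$ arbitrary. If $\ba^2\geq0$, then every edge-cone metric of cone angle $2\pi\beta$ on $(M,\Sigma)$ satisfies
\begin{equation}\label{mixed}
\int_{M-\Sigma}(s+3w)_-^2\,d\mu\geq72\pi^2\,\ba^2 ,
\end{equation}
and the left-hand side is non-zero.
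\end{main}

The proof in \cite{edges} first shows that an Einstein edge-cone metric with $\beta=1/p$ is an orbifold metric. It then constructs an orbifold Seiberg-Witten invariant, using Kawasaki's index theorem, and carries Taubes' argument over to orbifolds. Borderline cases are settled with the help of the classification of complex surfaces and of almost-K\"ahler geometry. None of these steps occurs below. Apart from standard material, we quote two earlier results on which \cite{edges} also builds: Taubes' theorem for {\em smooth} symplectic manifolds, and the Gauss-Bonnet-type formula of \cite{atleb}.

Instead, we smooth the metric. This creates a spike of curvature along $\Sigma$ whose $L^2$ norm diverges. However, when the Seiberg-Witten equations are perturbed by a suitable multiple of a Thom form of $\Sigma$, the divergent contributions of the scalar curvature, the Weyl curvature and the perturbation add up to a perfect square of the favorable sign, which can be discarded (Lemma \ref{square}). We then take a limit of numerical inequalities, and never need the solutions to converge.

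Several ingredients are borrowed. Solving perturbed Seiberg-Witten equations for smooth approximating metrics is the method introduced by Biquard \cite{biquard} for metrics with cusps, and developed by Rollin \cite{rollin} and Di Cerbo \cite{dicerbo}; these authors go on to extract a limiting solution. Our smoothing is essentially the one used by Li and Mantoulidis \cite{lima} to control scalar curvature. Proposition \ref{estimate} adds a perturbation term to LeBrun's Weyl estimate \cite{lric}, and uses his rescaled equations \cite{lebsurv}. The handling of the exceptional classes and the algebra that produces the constant $\frac13$ are also his \cite{lno,lric}, and the last step of \S\ref{concrete} is a special case of an argument of Derdzi\'nski \cite{der}. What appears to be new is the perfect square, which allows the Weyl estimate to survive the smoothing.

\section{Edges and Smoothings}

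We use the norm on $2$-forms for which $|e^1\wedge e^2|=1$. The curvature operator $\mathcal R$ has $\Lambda^+$ block $W_++\frac{s}{12}$. Given a metric $g$ and a real $2$-form $\eta$, define a continuous function by
\begin{equation}\label{kappa}
\kappa(g,\eta)=\min\left\{\frac s2+\langle\mathcal R\omega,\omega\rangle-2\langle\eta,\omega\rangle\ \Big|\ \omega\in\Lambda^+,\ |\omega|^2=2\right\},
\end{equation}
the minimum being taken at each point. The expression being minimized equals $\frac23s+W_+(\omega,\omega)-2\langle\eta,\omega\rangle$. Thus
\begin{equation}\label{props}
\kappa(g,0)=\tfrac23(s+3w),\qquad \kappa(c^2g,\eta)=c^{-2}\kappa(g,\eta)
\end{equation}
for constants $c>0$. Being the minimum of a compact family of smooth functions, $\kappa$ is a locally Lipschitz function of the $2$-jet of $g$ and the value of $\eta$.

\begin{lem}\label{square}
Let $g$ be the product of a flat surface and a surface with Gauss curvature $K\geq0$ and area form $\nu$. Then $\kappa(g,K\nu)\geq0$.
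\end{lem}

\begin{proof}
Here $s=2K$ and $\mathcal R=K\,\nu\otimes\nu$, so
\[
\frac s2+\langle\mathcal R\omega,\omega\rangle-2\langle K\nu,\omega\rangle=K\big(1-\langle\nu,\omega\rangle\big)^2 .\qedhere
\]
\end{proof}

Before smoothing, we check that the local models \eqref{edge} can be replaced by a global one. Write $T=\OO(\rho^m)$ if, in smooth charts, the derivatives of each order $k\geq0$ of the components of $T$ are $O(\rho^{m-k})$. The last term of \eqref{edge} is $\OO(\rho^{1+\varepsilon})$. By Taylor's theorem, a tensor that is {\em smooth} across $\Sigma$ and is $o(\rho^{m-1})$, for a positive integer $m$, is $\OO(\rho^m)$.

\begin{lem}\label{tube}
Given an edge-cone metric $g$, one can identify a neighborhood of $\Sigma$ with a disk bundle in its oriented normal bundle in such a way that
$$g=d\rho^2+\beta^2\rho^2\vartheta^2+g_\Sigma+\OO(\rho^{1+\varepsilon}),$$
where $\rho$ is a Euclidean fiber norm, $\vartheta$ is the angular form of a compatible connection, and $g_\Sigma$ is a metric on $\Sigma$.
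\end{lem}

\begin{proof}
Cover $\Sigma$ by finitely many charts as in \eqref{edge}, with radii $\rho_i$. In each,
$$g=\gamma_i+(1-\beta^2)\,d\rho_i^2+\OO(\rho_i^{1+\varepsilon}),\qquad
\gamma_i:=\beta^2\big(d\rho_i^2+\rho_i^2(d\theta_i+\alpha_i)^2\big)+g_{\Sigma,i}.$$
The metric $\gamma_i$ is smooth across $\Sigma$, which is totally geodesic by rotational symmetry. By \eqref{edge}, the $g$-distance to $\Sigma$ is $\rho_i+O(\rho_i^{2+\varepsilon})$. On overlaps, the smooth function $\rho_j^2-\rho_i^2$ is therefore $o(\rho_i^3)$, and hence $\OO(\rho_i^4)$. This gives $\rho_j=\rho_i+\OO(\rho_i^3)$ and $d\rho_j=d\rho_i+\OO(\rho_i^2)$. So the smooth tensor $\gamma_j-\gamma_i$ is $o(\rho_i)$, and hence $\OO(\rho_i^2)$.

A partition of unity now yields a smooth metric $\gamma$ near $\Sigma$ with $\gamma=\gamma_i+\OO(\rho_i^2)$ in each chart. Let $\beta\rho$ be the $\gamma$-distance to $\Sigma$. Since $\beta\rho_i$ is the $\gamma_i$-distance and $\rho^2$ is smooth, the same reasoning gives $d\rho=d\rho_i+\OO(\rho^2)$. Thus
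$$g=\gamma+(1-\beta^2)\,d\rho^2+\OO(\rho^{1+\varepsilon}).$$
Finally, $\Sigma$ is totally geodesic for $\gamma$, so the first-order expansion of $\gamma$ in Fermi coordinates reads $\gamma=\beta^2(d\rho^2+\rho^2\vartheta^2)+g_\Sigma+\OO(\rho^2)$, with $\vartheta$ given by the normal connection.
\end{proof}

\begin{prop}\label{smooth}
Let $g$ be an edge-cone metric on $(M,\Sigma)$ with $\beta\leq1$. For small $\delta>0$ there are smooth metrics $g_\delta$ on $M$, uniformly equivalent to a fixed smooth metric, and smooth closed $2$-forms $\eta_\delta$ with $[\eta_\delta]=2\pi(1-\beta)[\Sigma]$, such that
$$\int_M\kappa(g_\delta,\eta_\delta)_-^2\,d\mu_{g_\delta}\leq\frac49\int_{M-\Sigma}(s+3w)_-^2\,d\mu_g+O(\delta^{2\varepsilon}).$$
\end{prop}

\begin{proof}
Work in the neighborhood given by Lemma \ref{tube}, on which $g_0=\beta^2(d\rho^2+\rho^2\vartheta^2)+g_\Sigma$ is a smooth metric. Fix a smooth non-decreasing function $\phi(t)$ that equals $0$ for $t\leq1$ and $1$ for $t\geq2$. Then $F=\sqrt{\beta^2+(1-\beta^2)\phi}$ goes from $\beta$ to $1$, and $F'\geq0$ because $\beta\leq1$. With $t=\rho/\delta$, set
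$$g_\delta=\phi(t)\,g+(1-\phi(t))\,g_0,\qquad
\eta_\delta=d\left[\Big(\beta-\frac{\beta}{F(t)}\Big)\vartheta\right],$$
and extend this pair as $(g,0)$ outside the tube $\rho\leq2\delta$. The uniform equivalence is clear. On $\rho\leq\delta$, the pair equals $(g_0,(\beta-1)d\vartheta)$. This is independent of $\delta$, and is smooth across $\Sigma$ because $d\vartheta$ is pulled back from $\Sigma$. The closed form $\eta_\delta$ has integral $2\pi(1-\beta)$ over each normal disk, so it represents $2\pi(1-\beta)$ times the Thom class, as required.

By \eqref{props}, the region outside the tube contributes at most the stated main term to the integral. The region $\rho\leq\delta$ contributes $O(\delta^2)$. It remains to treat the shell $\delta\leq\rho\leq2\delta$.

About any point of $\Sigma$, choose normal coordinates $x$ for $g_\Sigma$ and a radially parallel normal frame, so that $\vartheta=d\theta+\alpha$ with $\alpha$ vanishing at $x=0$. Substitute $x=\delta\xi$ and $\rho=\delta t$. On the fixed compact set $\{|\xi|\leq1,\ 1\leq t\leq2\}$, both $\alpha$ and $\delta^{-2}g_\Sigma-|d\xi|^2$ are then $O(\delta^2)$ with all their derivatives. Hence
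\begin{align*}
\delta^{-2}g_\delta&=F^2dt^2+\beta^2t^2d\theta^2+|d\xi|^2+O(\delta^{1+\varepsilon}),\\
\eta_\delta&=\beta F'F^{-2}\,dt\wedge d\theta+O(\delta^2)
\end{align*}
in $C^2$, uniformly in the chosen point. The surface $F^2dt^2+\beta^2t^2d\theta^2$ has
$$K=\frac{F'}{tF^3}\geq0,\qquad\nu=\beta tF\,dt\wedge d\theta ,$$
so the leading term of $\eta_\delta$ is exactly $K\nu$. Lemma \ref{square} and the Lipschitz property of $\kappa$ give $\kappa(\delta^{-2}g_\delta,\eta_\delta)\geq-C\delta^{1+\varepsilon}$. By \eqref{props}, we get $\kappa(g_\delta,\eta_\delta)\geq-C\delta^{\varepsilon-1}$ on the shell. As its volume is $O(\delta^2)$, the shell contributes $O(\delta^{2\varepsilon})$.
\end{proof}

\section{Seiberg-Witten Theory}

In this section all metrics are smooth. A metric splits $H^2(M,\RR)$ as $\mathcal H^+\oplus\mathcal H^-$, the spaces of self-dual and anti-self-dual harmonic forms, and we write $\bb^+$ for the $\mathcal H^+$ component of a class $\bb$. A closed form $\varphi$ representing $\bb$ satisfies $2\|\varphi^+\|^2=\|\varphi\|^2+\bb^2$, where $\|\cdot\|$ is the $L^2$ norm. Since harmonic forms minimize this norm,
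\begin{equation}\label{hodge}
\|\varphi^+\|^2\geq(\bb^+)^2 .
\end{equation}

A symplectic form $\omega_M$ on $M$ determines a spin$^c$ structure, with positive spinor bundle $\mathbb V_+$ and determinant line bundle $L$, where $c_1(L)=c_1(M,\omega_M)$. The perturbed Seiberg-Witten equations for a section $\Phi$ of $\mathbb V_+$ and a unitary connection $A$ on $L$ are
\begin{equation}\label{sw}
D_A\Phi=0,\qquad iF_A^++\sigma(\Phi)=\eta^+ .
\end{equation}
Our conventions are those of \cite{lebsurv}: the quadratic map $\sigma:\mathbb V_+\to\Lambda^+$ satisfies $|\sigma(\Phi)|=|\Phi|^2/(2\sqrt2)$, and, with $\Delta=d^*d$,
\begin{equation}\label{dirac}
4\langle\Phi,D_A^*D_A\Phi\rangle=2\Delta|\Phi|^2+4|\nabla_A\Phi|^2+s|\Phi|^2-8\langle iF_A^+,\sigma(\Phi)\rangle .
\end{equation}

Taubes \cite{taubes} proved that this spin$^c$ structure has Seiberg-Witten invariant $\pm1$. When $b_+(M)=1$, this holds in the chamber containing the perturbations by large positive multiples of $\omega_M$; see \cite{taubes2,liliu}. A non-zero invariant forces a solution to exist for every metric and perturbation in the chamber. We use the result in the following form.

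\begin{thm}[Taubes]\label{taubes}
Let $(M,\omega_M)$ be a closed connected symplectic $4$-manifold. Let $g$ be any smooth metric and $\eta$ any smooth closed real $2$-form on $M$, and set $\bb=c_1(M,\omega_M)-[\eta]/2\pi$. Assume that $\bb^+\neq0$ and, if $b_+(M)=1$, that $\bb^+\cdot[\omega_M]<0$. Then \eqref{sw} has a smooth solution.
\end{thm}

These hypotheses are conformally invariant. So for any smooth $f>0$ there is a solution $(\hat\Phi,A)$ for the metric $f^{-2}g$. By the conformal covariance of the Dirac operator, $\Phi=f^{-3/2}\hat\Phi$ then solves the rescaled equations
\begin{equation}\label{rsw}
D_A\Phi=0,\qquad iF_A^++f\sigma(\Phi)=\eta^+
\end{equation}
with respect to $g$; cf.\ \cite[\S4]{lebsurv}.

\section{Curvature Estimates}

We will also need the Weitzenb\"ock formula for self-dual $2$-forms \cite{bourg}:
\begin{equation}\label{forms}
(d+d^*)^2\psi=\nabla^*\nabla\psi-2W_+(\psi)+\frac s3\psi .
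\end{equation}

\begin{prop}\label{estimate}
Under the hypotheses of Theorem \ref{taubes},
$$\int_M\kappa(g,\eta)_-^2\,d\mu\geq32\pi^2(\bb^+)^2 .$$
\end{prop}

\begin{proof}
Write $\kappa=\kappa(g,\eta)$. Choose a smooth $f>0$ with $f^2\geq\kappa_-$, and let $(\Phi,A)$ solve \eqref{rsw}. Set $\psi=2\sqrt2\,\sigma(\Phi)$ and $u=|\psi|=|\Phi|^2$. On each fiber, $\Phi\mapsto\psi$ is the Hopf map $\mathbb C^2\to\RR^3$, whose differential has norm $2|\Phi|$, so $|\nabla\psi|^2\leq4u|\nabla_A\Phi|^2$. Equation \eqref{dirac} becomes
$$0=2\Delta u+4|\nabla_A\Phi|^2+su+fu^2-2\sqrt2\,\langle\eta,\psi\rangle .$$
Multiplying by $u$ and integrating, we obtain
\begin{equation}\label{step}
0\geq\int_M\Big(|\nabla\psi|^2+su^2-2\sqrt2\,u\langle\eta,\psi\rangle+fu^3\Big)d\mu .
\end{equation}
By \eqref{forms}, $\int|\nabla\psi|^2d\mu\geq\int\big(2W_+(\psi,\psi)-\frac s3u^2\big)d\mu$. At each point write $\psi=u\,\omega/\sqrt2$ with $|\omega|^2=2$. Then
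$$\int_Mfu^3\,d\mu\leq-\int_M\Big(\tfrac23s+W_+(\omega,\omega)-2\langle\eta,\omega\rangle\Big)u^2\,d\mu\leq\int_Mf^2u^2\,d\mu .$$
The arithmetic-geometric mean inequality gives $3f^2u^2\leq2fu^3+f^4$, so it follows that
$$\int_Mf^4\,d\mu\geq\int_Mf^2u^2\,d\mu=8\,\|(iF_A-\eta)^+\|^2\geq32\pi^2(\bb^+)^2 .$$
The last step is \eqref{hodge}, since $iF_A-\eta$ is closed and represents $2\pi\bb$. Now let $f^2$ tend uniformly to $\kappa_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oui}]
Regard $H^2(X)$ as a subspace of $H^2(M)$. It is orthogonal to the sum $E$ of the exceptional classes, where $E=0$ if $\ell=0$. Symplectic blowing up \cite{mcs} gives $M$ a symplectic form with class $[\omega_0]-cE$, for some small $c>0$, and with first Chern class $c_1(X)-E$. Complex conjugation on the $\overline{\CP}_2$ summands induces an orientation-preserving diffeomorphism of $M$ that fixes $H^2(X)$ and sends $E$ to $-E$. So $M$ has two symplectic forms $\omega_\pm$ with
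$$c_1(M,\omega_\pm)=c_1(X)\pm E,\qquad\ba\cdot[\omega_\pm]=\ba\cdot[\omega_0]<0 .$$

Let $(g_\delta,\eta_\delta)$ be as in Proposition \ref{smooth}, and compute norms and self-dual parts with $g_\delta$. Let $\varphi_\delta$ be the harmonic representative of $\ba$, and let $\zeta$ be a fixed closed form on $M$ representing $[\omega_0]$. Then $0<|\ba\cdot[\omega_0]|\leq\|\varphi_\delta\|\,\|\zeta\|$, and $\|\zeta\|$ is bounded because the $g_\delta$ are uniformly equivalent. Since $2(\ba^+)^2=\|\varphi_\delta\|^2+\ba^2$ and $\ba^2\geq0$, there is a constant $m>0$, independent of $\delta$, with
$$(\ba^+)^2\geq\max(\ba^2,m).$$

For each $\delta$, choose the sign so that $\pm E\cdot\ba^+\geq0$, and put
$$\bb=c_1(M,\omega_\pm)-[\eta_\delta]/2\pi=\ba\pm E .$$
Then $(\bb^+)^2\geq(\ba^+)^2>0$. If $b_+(M)=1$, we must also check the chamber. In that case $\bb^+$ is a positive multiple of $\ba^+$. The classes of positive square form two opposite cones, and $\ba$, being non-zero with $\ba^2\geq0$, pairs positively with one and negatively with the other. As $\ba\cdot\ba^+>0>\ba\cdot[\omega_\pm]$, the classes $\bb^+$ and $[\omega_\pm]$ lie in opposite cones, and so $\bb^+\cdot[\omega_\pm]<0$.

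Propositions \ref{smooth} and \ref{estimate} now give
$$\frac49\int_{M-\Sigma}(s+3w)_-^2\,d\mu_g+O(\delta^{2\varepsilon})\geq32\pi^2\max(\ba^2,m),$$
and both claims follow on letting $\delta\to0$.
\end{proof}

\begin{rmk}
The two inequalities proved for orbifold metrics in \cite[Theorem B]{edges} thus hold for all edge-cone metrics with $\beta\leq1$. Since $3w\geq-\sqrt6|W_+|$, \eqref{mixed} implies $\int(s-\sqrt6|W_+|)^2d\mu\geq72\pi^2\ba^2$. For $\int s^2d\mu\geq32\pi^2\ba^2$, drop $|\nabla\psi|^2$ from \eqref{step}, and repeat the argument with $\kappa$ replaced by $s-2\sqrt2|\eta^+|$, which vanishes in the situation of Lemma \ref{square}. The description of the equality cases given there is not needed for Theorem \ref{non}, and we do not reprove it.
\end{rmk}

\section{Obstructions to Einstein Metrics}\label{concrete}

Atiyah and LeBrun \cite[Theorems 2.1 and 2.2]{atleb} proved that any edge-cone metric of cone angle $2\pi\beta$ on $(M,\Sigma)$ satisfies
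\begin{multline*}
\frac1{4\pi^2}\int_{M-\Sigma}\Big(\frac{s^2}{24}+2|W_+|^2-\frac{|\mathring r|^2}2\Big)d\mu\\
=(2\chi+3\tau)(M)-2(1-\beta)\chi(\Sigma)-(1-\beta^2)[\Sigma]^2 ,
\end{multline*}
where $\mathring r$ is the trace-free Ricci tensor. In our setting $(2\chi+3\tau)(M)=c_1^2(X)-\ell$, and $\chi(\Sigma)=c_1(X)\cdot[\Sigma]-[\Sigma]^2$ by adjunction. The right-hand side is therefore $\ba^2-\ell$.

\begin{proof}[Proof of Theorem \ref{non}]
Suppose that $g$ is an Einstein edge-cone metric and that $\ell\geq\ba^2/3$. Then
\begin{equation}\label{upper}
\int_{M-\Sigma}\big(s^2+48|W_+|^2\big)d\mu=96\pi^2(\ba^2-\ell)\leq64\pi^2\ba^2 .
\end{equation}
In particular $\ba^2\geq0$, so Theorem \ref{oui} applies. Let $w\leq w'\leq w''$ be the eigenvalues of $W_+$. Since their sum is zero,
$$s^2+48|W_+|^2=\tfrac89(s+3w)^2+\tfrac19(s-24w)^2+24(w'-w'')^2 .$$
By Theorem \ref{oui}, the first term on the right already has integral at least $64\pi^2\ba^2$. By \eqref{upper}, the other two vanish identically. Thus $w=s/24$ is constant, and $w'=w''=-w/2$. Moreover $w\neq0$, since the integral in Theorem \ref{oui} is non-zero.

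This is impossible even locally. On a small ball in $M-\Sigma$, let $\omega$ be a smooth section of the $w$-eigenspace with $|\omega|^2=2$, so that
$$W_+=\frac{3w}4\,\omega\otimes\omega-\frac w2\,\mathrm{Id}_{\Lambda^+}.$$
For an Einstein metric, the second Bianchi identity says that $W_+$ is divergence-free. As $w$ is a non-zero constant, this means that
$$(\nabla^j\omega_{jk})\,\omega+\omega_{jk}\nabla^j\omega=0$$
for each $k$. The second term is orthogonal to $\omega$, because $|\omega|$ is constant, so both terms vanish. Since $\omega$ is non-degenerate, $\nabla\omega=0$. But then \eqref{forms} gives $w=s/6$, which contradicts $w=s/24\neq0$.
\end{proof}

We close by revisiting an example from \cite{edges}.

\begin{xpl}
Let $X\subset\CP_3$ be a smooth quadric with hyperplane class $H$, let $\Sigma$ be its transverse intersection with a cubic, and take $\ell=1$. Then $\ba=(3\beta-1)H$ and $\ba^2=2(3\beta-1)^2$. The inequality $\ba^2\geq\ell$ of \cite{atleb} rules out Einstein edge-cone metrics when $|3\beta-1|<1/\sqrt2$, but says nothing about small angles. Theorem \ref{non} applies to every $\beta<1/3$. Hence $(M,\Sigma)$ has no Einstein edge-cone metric for any real $\beta$ with $0<\beta<\frac13(1+1/\sqrt2)$. This interval contains all the values $\beta=1/p$, $p\geq2$, excluded in \cite{edges}.
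\end{xpl}

\end{document}
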